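\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\Q{\mathbb{Q}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{A Short Proof of the Effective Differential L\"uroth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be an ordinary differential field of characteristic $0$ and $u$ a differential indeterminate. Suppose that $v_1,\dots,v_n\in\cF\langle u\rangle\setminus\cF$ have order at most $e$ and degree at most $d$, and that $\cF\langle v_1,\dots,v_n\rangle=\cF\langle v\rangle$. D'Alfonso, Jeronimo and Solern\'o showed that $\ord v\le\min_j\ord v_j$ and $\deg v\le\min\{(d+1)^{(e+1)n},(nd(e+1)+1)^{2e+1}\}$. We give a short proof of their theorem which uses only elementary field theory and B\'ezout's inequality. It also yields the smaller bound $\deg v\le d^{2e+1}$, which does not depend on $n$.
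\end{abstract}

\section{Introduction}

L\"uroth's theorem of 1876 \cite{Luroth} says that every field lying between $k$ and $k(u)$ is generated over $k$ by one element. Its differential counterpart goes back to Ritt \cite{Ritt1932}, who worked with fields of meromorphic functions, and was established in general by Kolchin \cite{Kolchin1944,Kolchin1947}: \emph{if $\cF$ is an ordinary differential field of characteristic $0$ and $u$ is a differential indeterminate, every differential field $\cG$ between $\cF$ and $\cF\langle u\rangle$ has the form $\cF\langle v\rangle$.} One calls $v$ a L\"uroth generator of $\cG/\cF$.

\bigskip

When $\cG$ is given by finitely many generators, the order and the degree of $v$ were bounded by D'Alfonso, Jeronimo and Solern\'o \cite[Theorem 1]{DJS14}. The purpose of this paper is to give an elementary proof of their result, in the following stronger form (see Propositions \ref{order} and \ref{degree}).

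\begin{theorem}\label{main}
Let $\cF$ be an ordinary differential field of characteristic $0$ and $u$ a differential indeterminate over $\cF$. For $1\le j\le n$, let $v_j=P_j/Q_j\notin\cF$, where $P_j,Q_j\in\cF\{u\}$ are coprime and of total degree at most $d$, and put $e:=\max_j\ord v_j$. Let $v=P/Q$, with $P,Q\in\cF\{u\}$ coprime, be any L\"uroth generator of $\cG:=\cF\langle v_1,\dots,v_n\rangle$ over $\cF$, and let $r$ be its order. Then
\[
r\le\min_j\ord v_j\qquad\text{and}\qquad
\max\{\deg P,\deg Q\}\le\min\{d^{\,n(e-r+1)},\,d^{\,2(e-r)+1}\}.
\]
In particular, $\deg P$ and $\deg Q$ are at most $\min\{(d+1)^{(e+1)n},\,(nd(e+1)+1)^{2e+1}\}$.
\end{theorem}

The last bound is the one in \cite{DJS14}. It increases with $e$, so it remains valid when $e$ is only an upper bound for the orders.

The proof in \cite{DJS14} recovers $v$ from a minimal polynomial in the differential ideal of the graph of $(v_1,\dots,v_n)$. To locate that polynomial, it relies on Ritt's theory of general solutions, an order bound for characteristic sets \cite{Sadik}, and results on the Hilbert--Kolchin regularity and the differentiation index \cite{DJMS}. We need none of these, because we start from $v$ and never construct it. We write $\deg v$ as the degree of a field extension. A pigeonhole argument shows that $e-r$ derivatives of the $v_j$ suffice to control this extension, and one application of B\'ezout's inequality bounds its degree.

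\bigskip

Several ingredients have earlier sources. The equations $P_j(y)-v_jQ_j(y)=0$ come from the classical proofs of L\"uroth's theorem. The idea of differentiating such equations a bounded number of times and applying B\'ezout's inequality is that of \cite{DJS14}; here the $v_j$ and their derivatives are coefficients rather than unknowns. Proposition \ref{derivatives}, which takes the place of the differentiation index, is a variant of a stabilization argument that is standard in control theory (see for instance \cite{Sedoglavic}). The degree bounds of \cite{DJS14} were later refined by Freitag and Li \cite{FL}, and the case of several indeterminates was treated in \cite{DJS18}; we refer to \cite[Section 1]{LW} for an account of these developments. For the computation of a generator, which we do not discuss, see \cite{DJS14,LW}.

\bigskip

Section \ref{sec:prelim} fixes the notation and lists the facts we use. In Section \ref{sec:generator} we bound the order of $v$ and express its degree as a field degree. The degree bound is proved in Section \ref{sec:reduction}, and Section \ref{sec:examples} contains two examples.

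\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\dot w$ and $w^{(i)}$ for the derivatives of $w$, and $w^{[m]}$ for the list $w,\dot w,\dots,w^{(m)}$, which is empty if $m=-1$. The ring $\cF\{u\}$ is the polynomial ring over $\cF$ in the variables $u^{(i)}$, $i\ge0$, and $\cF\langle u\rangle$ is its fraction field. Differentiation does not increase the total degree of an element of $\cF\{u\}$. For $m\ge-1$, set
\[
K_m:=\cF(u^{[m]}).
\]
The \emph{order} of $w\in\cF\langle u\rangle\setminus\cF$ is the least $m$ with $w\in K_m$, that is, the highest order of a derivative of $u$ in a reduced fraction for $w$. The \emph{degree} of $w$ is the larger of the total degrees of the numerator and the denominator of that fraction.

\begin{lemma}\label{independent}
If $w\in\cF\langle u\rangle\setminus\cF$ has order $m$, then for every $l\ge0$ the element $w^{(l)}$ has order $m+l$, and $w^{(l)},w^{(l+1)},\dots$ are algebraically independent over $K_{m+l-1}$.
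\end{lemma}

\begin{proof}
By the chain rule, $\dot w\in(\partial w/\partial u^{(m)})\,u^{(m+1)}+K_m$, and the partial derivative is a nonzero element of $K_m$. So $\dot w$ has order $m+1$, and by induction $w^{(i)}$ has order $m+i$. Thus $w^{(i)}$ is a nonconstant rational function of $u^{(m+i)}$ over $K_{m+i-1}$. It is therefore transcendental over this field, which contains $w^{[i-1]}$.
\end{proof}

\subsection{Facts from field theory and B\'ezout's inequality}

All fields have characteristic $0$. We use four standard facts; for the first three, see for instance \cite{Lang}.

\begin{itemize}
\item[(A)] Let $L\subset M$ be fields, $a\in M$, and $T$ a set algebraically independent over $M$. Then $a$ has the same degree, finite or infinite, over $L(T)$ as over $L$. (In an equation for $a$ over $L[T]$, the coefficient of each monomial in $T$ is an equation for $a$ over $L$.)

\item[(B)] If $p,q\in E[x]$ are coprime and $p/q\notin E$, then $x$ has degree $\max\{\deg p,\deg q\}$ over the field $E(p/q)$.

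\item[(C)] Let $\xi$ be a derivation of a field, and let $a$ be algebraic over a subfield, with minimal polynomial $f=\sum_i f_iX^i$. Then $\xi(a)=-\sum_i\xi(f_i)a^i/f'(a)$.

\item[(D)] (B\'ezout's inequality; see \cite[Theorem 1]{Heintz}.) Over an algebraically closed field, $m$ polynomials of degree at most $d\ge1$ in $m$ variables have at most $d^m$ isolated common zeros. In particular, they have at most $d^m$ common zeros with nonzero Jacobian determinant.
\end{itemize}

\section{Order and degree of a L\"uroth generator}\label{sec:generator}

From now on, the notation and hypotheses are those of Theorem \ref{main}. Note that $v\notin\cF$ and $d\ge1$.

\subsection{Bound for the order}

\begin{proposition}\label{order}
For every $m\ge r-1$ we have $\cG\cap K_m=\cF(v^{[m-r]})$. In particular, $r\le\ord v_j$ for all $j$.
\end{proposition}

\begin{proof}
By Lemma \ref{independent}, the field $L:=\cF(v^{[m-r]})$ lies in $\cG\cap K_m$, and $T:=\{v^{(i)}:i>m-r\}$ is algebraically independent over $K_m$. An element of $\cG\cap K_m$ has degree $1$ over $L(T)=\cG$, so by (A) it lies in $L$. For $m=r-1$ we get $\cG\cap K_{r-1}=\cF$, whence $v_j\notin K_{r-1}$.
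\end{proof}

\subsection{The degree as a field degree}

Let $D:=\deg v$. The homogeneous parts of degree $D$ of $P,Q\in\cF[u^{[r]}]$ are not both zero, so we can choose $c_0,\dots,c_{r-1}\in\Q$ such that one of them does not vanish at $(c_0,\dots,c_{r-1},1)$. Put
\[
z_i:=u^{(i)}-c_iu^{(r)}\quad(0\le i<r),\qquad z:=z_0,\dots,z_{r-1}.
\]
This is a linear change of variables, with $\cF[u^{[r]}]=\cF[z,u^{(r)}]$. The list $z$ is empty if $r=0$.

\begin{lemma}\label{fielddegree}
The element $u^{(r)}$ has degree $D$ over $\cG(z)$. For every $N\ge r$, the elements $z,v^{[N-r]}$ form a transcendence basis of $K_N$ over $\cF$.
\end{lemma}

\begin{proof}
By Gauss's lemma, $P$ and $Q$ remain coprime in $\cF(z)[u^{(r)}]$. By the choice of the $c_i$, the larger of their degrees in $u^{(r)}$ is $D$. So (B) shows that $u^{(r)}$ has degree $D$ over $\cF(z,v)$; in particular, $z,v$ is a transcendence basis of $K_r$. By Lemma \ref{independent}, $\dot v,\ddot v,\dots$ are algebraically independent over $K_r$. The first assertion now follows from (A). The second holds because $z,v^{[N-r]}$ are $N+1$ algebraically independent elements of $K_N$.
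\end{proof}

\section{Reduction to finitely many derivatives and degree bound}\label{sec:reduction}

Put $s:=e-r\ge0$ and, for $k\ge-1$,
\[
L_k:=\cF\big(v_1^{[k]},\dots,v_n^{[k]}\big)\subset\cG\cap K_{e+k}.
\]

\subsection{Bounding the number of derivatives}

\begin{proposition}\label{derivatives}
There is an integer $k$ with $0\le k\le s$ such that $v,\dot v,\dots,v^{(s+k)}$ are algebraic over $L_k$.
\end{proposition}

\begin{proof}
We may assume that $\ord v_1=e$. By Proposition \ref{order}, $L_s\subset\cF(v^{[2s]})$, so $\trdeg(L_s/\cF)\le2s+1$. The tower $\cF=L_{-1}\subset L_0\subset\dots\subset L_s$ has $s+1$ steps, so
\[
\trdeg(L_k/L_{k-1})\le1\qquad\text{for some }0\le k\le s.
\]
By Lemma \ref{independent}, $v_1^{(k)}$ is transcendental over $K_{e+k-1}\supset L_{k-1}$. Hence $L_k$ is algebraic over $L_{k-1}(v_1^{(k)})$.

Let $H:=L_{k-1}(v_1^{(k)},v_1^{(k+1)},\dots)$, and let $\overline H$ be its algebraic closure in $\cF\langle u\rangle$. Since $L_k\subset\overline H$, the derivatives of the generators of $H$ lie in $\overline H$, and hence so do the derivatives of all elements of $H$. By (C), $\overline H$ is a differential field. As it contains $\cF$ and $v_1,\dots,v_n$, it contains $\cG$.

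Thus $v,\dots,v^{(s+k)}$ are algebraic over $L_k(T)$, where $T:=\{v_1^{(i)}:i>k\}$. These elements and $L_k$ lie in $K_{e+k}$, over which $T$ is algebraically independent by Lemma \ref{independent}. We conclude by (A).
\end{proof}

\subsection{Degree bound}

\begin{proposition}\label{degree}
We have $D\le d^{\,m}$ for an integer $m\le\min\{n(s+1),\,2s+1\}$.
\end{proposition}

\begin{proof}
Take $k$ as in Proposition \ref{derivatives}, and set
\[
N:=e+k,\qquad m:=N-r+1=s+k+1,\qquad M:=L_k(z),\qquad a:=(u^{(r)},\dots,u^{(N)}).
\]
Then $K_N=\cF(z)(a)=M(a)$. The transcendence basis $z,v^{[s+k]}$ of Lemma \ref{fielddegree} is algebraic over $M$, so $K_N/M$ is finite. Since $M\subset\cG(z)$, the same lemma gives
\begin{equation}\label{eq:lower}
D\le[M(u^{(r)}):M]\le[K_N:M].
\end{equation}

We now write down equations for $a$ over $M$. Differentiating $P_j=v_jQ_j$ gives
\begin{equation}\label{eq:leibniz}
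P_j^{(i)}-\sum_{l=0}^{i}\binom il v_j^{(l)}Q_j^{(i-l)}=0\qquad(1\le j\le n,\ 0\le i\le k).
\end{equation}
The derivatives of $P_j$ and $Q_j$ that occur here are polynomials of degree at most $d$ in $\cF[u^{[N]}]=\cF[z][a]$. In these polynomials replace $a$ by new variables $y=(y_r,\dots,y_N)$, keeping $z$ and the coefficients $v_j^{(l)}$ unchanged. The left-hand sides of \eqref{eq:leibniz} become $n(k+1)$ polynomials $A_{ji}\in M[y]$, of degree at most $d$, which vanish at $a$.

We claim that their Jacobian matrix at $a$ has rank $m$. Let $\eta=(\eta_r,\dots,\eta_N)\in K_N^{\,m}$ be in its kernel, and let $\xi$ be the derivation of $K_N$ that vanishes on $\cF(z)$ and sends $u^{(h)}$ to $\eta_h$ for $r\le h\le N$. The condition on $\eta$ reads
\[
\xi\big(P_j^{(i)}\big)-\sum_{l=0}^{i}\binom il v_j^{(l)}\,\xi\big(Q_j^{(i-l)}\big)=0.
\]
Applying $\xi$ to \eqref{eq:leibniz} and subtracting, we obtain
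\[
\sum_{l=0}^{i}\binom il\xi\big(v_j^{(l)}\big)\,Q_j^{(i-l)}=0\qquad(1\le j\le n,\ 0\le i\le k).
\]
Since $Q_j\ne0$, induction on $i$ gives $\xi(v_j^{(i)})=0$ for $i\le k$. So $\xi$ vanishes on $M$ and, by (C), on its algebraic extension $K_N$. Hence $\eta=0$, as claimed.

We can therefore select $m$ of the $A_{ji}$ whose Jacobian determinant is nonzero at $a$. The $[K_N:M]$ embeddings of $K_N=M(a)$ over $M$ into an algebraic closure of $M$ send $a$ to distinct common zeros of these $m$ polynomials, each with nonzero Jacobian determinant. By (D) and \eqref{eq:lower},
\[
D\le[K_N:M]\le d^{\,m}.
\]
Finally, $m=s+k+1\le2s+1$, and $m\le n(k+1)\le n(s+1)$ because the $m$ polynomials were selected among $n(k+1)$.
\end{proof}

Propositions \ref{order} and \ref{degree} give the two displayed inequalities of Theorem \ref{main}. Its last assertion follows, since $d^{\,n(s+1)}\le(d+1)^{(e+1)n}$ and $d^{\,2s+1}\le(nd(e+1)+1)^{2e+1}$.

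\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1.} Consider $\cG=\cF\langle u+\ddot u,\,\dot u\rangle$, which is taken from \cite[Section 5]{DJS14}. Here $n=e=2$, $d=1$, and $v=u$ is a generator, so $s=2$. The fields
\[
L_0=\cF(u+\ddot u,\dot u),\qquad L_1=K_3,\qquad L_2=K_4
\]
have transcendence degrees $2$, $4$ and $5$, and the proof of Proposition \ref{derivatives} selects $k=2$. Our degree bound is $1$, while that of \cite{DJS14} is $64$. More generally, Theorem \ref{main} shows that if the $v_j$ have degree $1$, then so does every L\"uroth generator, whatever $n$ and $e$ are.

\bigskip

If $e=r$, and in particular in the classical case $e=0$, Theorem \ref{main} gives $\deg v\le d$. We do not claim that the exponent $2(e-r)+1$ is optimal when $e>r$, but it cannot be replaced by $1$.

\bigskip

\noindent\textbf{Example 2.} Let $d\ge2$ and $v:=C(u)$, where $C$ is the Chebyshev polynomial defined by $C(\cos\theta)=\cos((2d-1)\theta)$. Each of $C-1$ and $C+1$ has exactly $d$ distinct roots. Therefore
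\[
v_1:=\frac{\dot v}{v-1}=\dot u\,\frac{C'(u)}{C(u)-1},\qquad
v_2:=\frac{\dot v}{v+1}=\dot u\,\frac{C'(u)}{C(u)+1}
\]
have order $1$ and degree $d$. Since $v=(v_1+v_2)/(v_1-v_2)$, the element $v$ is a L\"uroth generator of $\cF\langle v_1,v_2\rangle$, and its degree is $2d-1>d$.

\end{document}
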